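\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\def\theenumi{\roman{enumi}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\GG}{\mathbb G}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\curve}{\mathcal C}
\newcommand{\vE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\ord}{\operatorname{ord}}

\title{Lattice points in short arcs and restriction to geodesics on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
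\maketitle

\section{Introduction}

\subsection{Lattice points in short arcs}
An eigenfunction of the Laplacian on $\TT^2=\R^2/2\pi\Z^2$ with
eigenvalue $\lambda^2$ is a trigonometric polynomial
\begin{equation}\label{fourier}
F(x)=\sum_{\mu\in\vE}a_\mu e^{i\langle\mu,x\rangle},
\qquad \vE=\vE_\lambda=\{\mu\in\Z^2:|\mu|=\lambda\}.
\end{equation}
Its behaviour along a curve depends on how many frequencies can crowd
into an arc of length about $\sqrt\lambda$, that is, on
\begin{equation}
B_\lambda=\max_{|x|=\lambda}\#\{\mu\in\vE:|\mu-x|\leq\sqrt\lambda\}.
\end{equation}
For a smooth curve $\curve$ with nonzero curvature, Bourgain and
Rudnick \cite{BR} proved that a real eigenfunction has
$\gg\lambda/B_\lambda^{5/2}$ zeros on $\curve$, and that
$\|F\|_{L^4(\curve)}\ll B_\lambda^{1/4}\|F\|_2$. A conjecture of
Cilleruelo and Granville \cite{CG} predicts that
\begin{equation}\label{conj B}
B_\lambda=O(1).
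\end{equation}
For an individual $\lambda$, the bound given in \cite{BR} is
$B_\lambda\ll\log\lambda$. For most $\lambda$ no two points of $\vE$
are within $2\sqrt\lambda$ of each other, but this leaves
$X^{3/4+o(1)}$ eigenvalues $\lambda^2\leq X$ unaccounted for
\cite{BRAHP}, \cite{GW}.

We show that the exceptions to \eqref{conj B} are rarer than any power
of $X$, even for somewhat longer arcs.

\begin{theorem}\label{thm arcs}
For every $\epsilon>0$ there are $M\geq1$ and $\delta>0$ with the
following property. For all but $O_\epsilon(X^\epsilon)$ of the
eigenvalues $\lambda^2\leq X$, every arc of length
$\lambda^{1/2+\delta}$ on the circle $|x|=\lambda$ contains fewer than
$M$ lattice points. In particular
\begin{equation}\label{few exceptions}
\#\{\lambda^2\leq X: B_\lambda\geq M\}\ll_\epsilon X^\epsilon .
\end{equation}
\end{theorem}

Thus the estimates of \cite{BR} lose nothing outside a set of
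$O(X^\epsilon)$ eigenvalues. We do not prove \eqref{conj B} itself, nor
do we improve the bound for an individual $\lambda$. However, we show
in \S~\ref{sec:exceptions} that a bound $X^{o(1)}$ in
\eqref{few exceptions}, for a single value of $M$, would already imply
\eqref{conj B}.

\subsection{Relation with restriction theorems}
Burq, G\'erard and Tzvetkov \cite{BGT} asked whether, for a fixed curve
$\curve\subset\TT^2$, all eigenfunctions satisfy
\begin{equation}\label{restriction}
\int_\curve|F|^2\ll_\curve\|F\|_2^2 .
\end{equation}
Bourgain and Rudnick proved this when the curvature does not vanish
\cite{BRCRAS}, and conjectured it for every real analytic curve
\cite[Conjecture 1.9]{BRGAFA}. The difficult case is that of a geodesic
segment. As Sarnak pointed out (see \cite{BRCRAS}), the problem for
geodesics is essentially equivalent to \eqref{conj B}. It was settled
for rational slopes by Huang and Zhang \cite{HZ}, and to our knowledge
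for no irrational slope.

\begin{theorem}\label{thm geodesic}
There is a set of directions of Hausdorff dimension zero such that
\eqref{restriction} holds, for all eigenfunctions, on every geodesic
segment whose direction lies outside this set.
\end{theorem}

This is a special case of a result for arbitrary smooth curves, with no
condition on the curvature, which we prove in \S~\ref{sec:restriction}.
We view $F$ as a periodic function on $\R^2$.

\begin{theorem}\label{thm curves}
Let $\curve\subset\R^2$ be a compact smooth regular arc, and let
$\curve_\alpha$ be its rotation through the angle $\alpha$.
\begin{enumerate}
\item For all $\alpha$ outside a set of Hausdorff dimension zero, and
all eigenfunctions $F$,
\begin{equation}\label{restriction rotated}
\sup_{v\in\R^2}\int_{\curve_\alpha+v}|F|^2\ll\|F\|_2^2 ,
\end{equation}
the implied constant depending only on $\curve$ and $\alpha$.
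\item Let $\epsilon>0$. Outside a set of eigenvalues which has
$O_\epsilon(X^\epsilon)$ elements up to $X$ and does not depend on
$\curve$, the bound \eqref{restriction rotated} holds for every
$\alpha$, the implied constant depending only on $\curve$ and
$\epsilon$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm geodesic} follows by applying (i) to a unit segment
and covering any longer segment by translates.

\subsection{Relation with divisors in short intervals}
We identify $\Z^2$ with the ring $\GG$ of Gaussian integers. The points
of $\vE$ are then divisors of $n=\lambda^2$, and apart from their size
this is all we use about them.

\begin{definition}
A {\em $\delta$-cluster} for an integer $n\geq2$ is a set
$\cA\subset\GG$ of divisors of $n$ such that
\begin{equation}\label{cluster}
|\mu|\geq n^{1/2-\delta},\qquad|\mu-\nu|\leq n^{1/4+\delta}
\qquad(\mu,\nu\in\cA).
\end{equation}
\end{definition}

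In \S~\ref{sec:main} we prove
\begin{theorem}\label{thm divisors}
For every $\epsilon>0$ there are $M\geq1$ and $\delta>0$ such that at
most $O_\epsilon(X^\epsilon)$ integers $n\leq X$ have a
$\delta$-cluster with $M$ elements.
\end{theorem}

Theorem~\ref{thm arcs} is an immediate consequence. So is the
corresponding statement for ordinary divisors, which bears on a problem
of Erd\H os and Rosenfeld \cite{ER}: all but $O_\epsilon(X^\epsilon)$
integers $n\leq X$ have fewer than $M$ divisors in every interval
$[y,y+n^{1/4+\delta}]$ with $y\geq\sqrt n$.

The proof starts from the fact that the inequality
$|\gcd(\mu,\nu)|\leq|\mu-\nu|$ is almost an equality in a large
cluster. In \S~\ref{sec:clusters} we deduce that the cluster contains
$m$ elements whose common factors are like those of $m$ random divisors
of $n$. In \S~\ref{sec:polynomials} we construct a space of polynomials
which are small at such a tuple, and half of which are divisible by
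very high powers of these common factors. Consequently, once a divisor
of $n$ of size $X^{O(\epsilon)}$ and its distribution among the $m$
elements are fixed, the tuples lie on a variety whose dimension does
not grow with $m$. On a small piece of that variety they satisfy many
multilinear relations, and these force almost all of $n$ to divide a
fixed integer.

\subsection{Prior results}
Jarn\'ik \cite{Jarnik} bounded the number of lattice points in arcs of
length $\lambda^{1/3}$. Cilleruelo and C\'ordoba \cite{CC} proved that
for each $\beta>0$ an arc of length $\lambda^{1/2-\beta}$ contains
$O_\beta(1)$ lattice points. Section~\ref{sec:clusters} can be read as
a stability version of their argument. Restriction bounds in higher
dimension have recently been obtained by Zhang and Zhu \cite{ZZ} and by
Demeter \cite{Demeter}, and both papers discuss the obstacle posed by
geodesics on $\TT^2$.

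We use the determinant method of Bombieri and Pila \cite{BP} and
Heath-Brown \cite{HB}; Proposition~\ref{prop rank} below is a standard
instance of it, in the form used by Pila and Wilkie \cite{PW}. The idea
of choosing at each prime a different basis of one space of functions,
adapted to the order of vanishing, comes from the work of Corvaja and
Zannier \cite{CZ} and of Ru and Vojta \cite{RV} on the Subspace
Theorem. The triangularity argument in \S~\ref{sec:pinning} is an
arithmetic relative of the one used for zero-patterns in \cite{RBG}.
Ellenberg, Lawrence and Venkatesh \cite{ELV} obtained bounds of the
shape $X^\epsilon$ for integral points on moduli spaces by combining
the determinant method with unramified covers, which play no role here.

\section{Clusters and their common factors}\label{sec:clusters}

\subsection{Regular tuples}
We write $[m]=\{1,\dots,m\}$.

\begin{definition}
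A tuple $(\mu_1,\dots,\mu_m)\in\GG^m$ is {\em $\eta$-regular} for $n$
if $|\mu_i-\mu_j|\leq n^{1/4+\eta}$ for all $i,j$, and there are
pairwise coprime $g_S\in\GG$, indexed by the subsets $S\subseteq[m]$,
and $\rho,\rho_1,\dots,\rho_m\in\GG$, such that
\begin{equation}\label{factorization}
n=\rho\prod_{S\subseteq[m]}g_S,\qquad
\mu_i=\rho_i\prod_{S\ni i}g_S,\qquad\rho_i\mid\rho,
\end{equation}
and
\begin{equation}\label{sizes}
|\rho|\leq n^\eta,\qquad
n^{2^{-m}-\eta}\leq|g_S|\leq n^{2^{-m}+\eta}.
\end{equation}
\end{definition}

\begin{proposition}\label{prop regular}
Given $m\geq1$ and $\eta>0$, there are $M\geq 1$ and $\delta>0$ such
that every $\delta$-cluster for $n$ with $M$ elements contains an
$m$-tuple which is $\eta$-regular for $n$.
\end{proposition}

\subsection{A probability space}
Let $\cA$ be a $\delta$-cluster for $n$ with $M$ elements, and put
$\theta=1/M+8\delta$. Choose one Gaussian prime from each class of
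associates. Let $\Omega$ be the set of pairs $\omega=(\varpi,\ell)$,
where $\varpi$ is one of these primes, $\ell\geq1$ and
$\varpi^\ell\mid n$. Give $(\varpi,\ell)$ the mass
$\log|\varpi|/\log n$. This is a probability measure $\PP$ on $\Omega$,
and we denote expectation by $\EE$.

For $\mu\in\cA$, set $\chi_\mu(\varpi,\ell)=1$ if
$\varpi^\ell\mid\mu$, and $\chi_\mu(\varpi,\ell)=-1$ otherwise. Define
\begin{equation}
\bar\chi(\omega)=\frac1M\sum_{\mu\in\cA}\chi_\mu(\omega),\qquad
K(\omega,\omega')=\frac1M\sum_{\mu\in\cA}\chi_\mu(\omega)\chi_\mu(\omega').
\end{equation}

\begin{lemma}\label{lem moments}
For independent $\omega,\omega'$ we have
$\EE\,\bar\chi(\omega)^2\leq\theta$ and
$\EE\,K(\omega,\omega')^2\leq2\theta$.
\end{lemma}

\begin{proof}
Let $\mu\neq\nu$ be in $\cA$. Since $\gcd(\mu,\nu)$ divides $\mu-\nu$,
\eqref{cluster} gives
\[
\PP(\chi_\mu=1)=\frac{\log|\mu|}{\log n}\geq\frac12-\delta,\qquad
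\PP(\chi_\mu=\chi_\nu=1)=\frac{\log|\gcd(\mu,\nu)|}{\log n}\leq\frac14+\delta.
\]
Hence $\Gamma_{\mu\nu}=\EE\,\chi_\mu\chi_\nu$ satisfies
\[
\Gamma_{\mu\nu}=4\PP(\chi_\mu=\chi_\nu=1)-2\PP(\chi_\mu=1)-2\PP(\chi_\nu=1)+1\leq8\delta .
\]
The diagonal entries of the matrix $\Gamma$ are $1$, so its positive
entries add up to at most $\theta M^2$. The sum of all its entries is
$M^2\EE\bar\chi^2$, which gives the first claim. That sum is
nonnegative, and therefore $\sum|\Gamma_{\mu\nu}|\leq2\theta M^2$. As
$|\Gamma_{\mu\nu}|\leq1$, we get
\[
\EE K^2=\frac1{M^2}\sum_{\mu,\nu}\Gamma_{\mu\nu}^2\leq2\theta .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop regular}}
Pick $\mu_1,\dots,\mu_m$ independently and uniformly from $\cA$, and
put $S(\omega)=\{i:\chi_{\mu_i}(\omega)=1\}$. For $T\subseteq[m]$ let
$c_T=\EE\prod_{i\in T}\chi_{\mu_i}$. Expanding
$\prod_i\frac12(1\pm\chi_{\mu_i})$ shows that for every
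$S\subseteq[m]$,
\begin{equation}\label{walsh}
\bigl|\PP(S(\omega)=S)-2^{-m}\bigr|\leq\sum_{T\neq\emptyset}|c_T| .
\end{equation}
If $T\neq\emptyset$, the average of $c_T^2$ over the choice of the
$\mu_i$ is $\EE K^{|T|}\leq\EE|K|\leq(2\theta)^{1/2}$. So the average
of $|c_T|$ is at most $(2\theta)^{1/4}$.

We must also deal with repeated prime factors of $n$. For
$\omega=(\varpi,\ell)$, let $\omega^*$ be a pair with the same prime
$\varpi$ at which $|\bar\chi|$ is smallest, chosen once for each
$\varpi$. Put
\[
\Omega_0=\{\omega:S(\omega)\neq S(\omega^*)\}.
\]
Every $\chi_\mu(\varpi,\ell)$ is non-increasing in $\ell$. Hence the
proportion of $\mu\in\cA$ with
$\chi_\mu(\omega)\neq\chi_\mu(\omega^*)$ is
$\frac12|\bar\chi(\omega)-\bar\chi(\omega^*)|\leq|\bar\chi(\omega)|$,
and the average of $\PP(\Omega_0)$ is at most
$m\EE|\bar\chi|\leq m\theta^{1/2}$.

Take $M$ so large and $\delta\leq\eta$ so small that
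$m\theta^{1/2}+2^m(2\theta)^{1/4}\leq\eta$. Then for some choice of
$\mu_1,\dots,\mu_m$,
\begin{equation}\label{good choice}
\PP(\Omega_0)+\sum_{T\neq\emptyset}|c_T|\leq\eta .
\end{equation}
Let $g_S$ be the product of $\varpi$ over the pairs
$\omega=(\varpi,\ell)\notin\Omega_0$ with $S(\omega)=S$. A given prime
can divide only $g_{S(\omega^*)}$, so the $g_S$ are pairwise coprime.
The factorizations \eqref{factorization} hold, where up to units $\rho$
is the product of $\varpi$ over $\Omega_0$, and $\rho_i$ is the product
over those $\omega\in\Omega_0$ with $i\in S(\omega)$. Finally,
\eqref{sizes} follows from \eqref{walsh} and \eqref{good choice}. \qed

\section{A space of auxiliary polynomials}\label{sec:polynomials}

\subsection{Orders of vanishing}
Consider two groups of variables, $x_1,\dots,x_r$ and $y_1,\dots,y_s$.
To each map $f:[r]\to[s]$ we attach the polynomial
\begin{equation}\label{def Pf}
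P_f=\prod_{i=1}^r\prod_{j\neq f(i)}(x_i-y_j),
\end{equation}
which is homogeneous of degree $r(s-1)$. When the $y_j$ are given
distinct values, the $s$ polynomials $\prod_{j\neq j_0}(x-y_j)$ in one
variable $x$ are linearly independent. It follows that the $P_f$ are
linearly independent over $\C$. Their $\Z$-span $\cV$ is thus free of
rank
\[
N=s^r .
\]

Let $T$ be a subset of the variables, consisting of $a$ of the $x_i$
and $b$ of the $y_j$. Let $\ord_TP$ be the least total degree in the
variables of $T$ of a monomial of $P$. For each $x_i\in T$, at least
$b-1$ of the factors $x_i-y_j$ in \eqref{def Pf} have both variables in
$T$. Therefore
\begin{equation}\label{def dT}
\ord_TP\geq d_T:=\max\{0,a(b-1)\}\qquad(P\in\cV).
\end{equation}
On averaging over all $T$ we find
\begin{equation}\label{mean dT}
2^{-r-s}\sum_Td_T\geq\frac r2\Bigl(\frac s2-1\Bigr).
\end{equation}

We call $T$ {\em balanced} if $s/3\leq b\leq2s/3$. By Chebyshev's
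inequality, the proportion of $T$ which are not balanced is at most
$9/s$.

\subsection{Extra vanishing}
No $P_f$ exceeds the bound \eqref{def dT} by more than $r$. The point
of the next lemma is that, for large $s$, linear combinations do far
better.

\begin{lemma}\label{lem vanishing}
Let $u\geq1$ be an integer and $s=100u$. If $r$ is sufficiently large
in terms of $s$, then for each balanced $T$ there is a $\Z$-basis of
$\cV$ in which at least $N/2$ elements satisfy
\begin{equation}\label{extra}
\ord_TP\geq d_T+ur .
\end{equation}
\end{lemma}

\begin{proof}
Multiply each variable of $T$ by a new variable $t$. Under this
substitution $\prod_{i,j}(x_i-y_j)$ becomes $t^{ab}\Pi$, with $\Pi$ a
polynomial. Hence $P=\sum_fc_fP_f$ becomes
\begin{equation}
t^{a(b-1)}\,\Pi\cdot\Phi,\qquad
\Phi=\sum_fc_f\prod_{i=1}^r\phi_{i,f(i)},
\end{equation}
where $\phi_{ij}\in\Q(x,y)[[t]]$ is given by
\[
\phi_{ij}=
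\begin{cases}
\dfrac1{x_i-y_j},&x_i,y_j\in T\ \text{ or }\ x_i,y_j\notin T,\\[3mm]
\dfrac t{tx_i-y_j}=-\displaystyle\sum_{\ell\geq1}t^\ell x_i^{\ell-1}y_j^{-\ell},
 &x_i\in T,\ y_j\notin T,\\[4mm]
\dfrac1{x_i-ty_j}=\displaystyle\sum_{\ell\geq0}t^\ell x_i^{-\ell-1}y_j^{\ell},
 &x_i\notin T,\ y_j\in T.
\end{cases}
\]
So \eqref{extra} holds whenever $\Phi\equiv0\bmod t^{ur}$. We count the
linear conditions which this imposes on the $c_f$.

Modulo $t^{ur}$, the series $\Phi$ is a rational linear combination of
products
\begin{equation}\label{spanning}
y_1^{\alpha_1}\cdots y_s^{\alpha_s}\,\psi_1\cdots\psi_r,
\qquad\alpha_j\in\Z,\quad|\alpha_j|\leq ur .
\end{equation}
Here each $\psi_i$ is of one of two kinds. Either
$\psi_i=1/(x_i-y_j)$ with $y_j$ on the same side of $T$ as $x_i$; there
are at most $2s/3$ such choices, and we set $\ell_i=0$. Or else, for
some $\ell_i\geq0$, we have $\psi_i=t^{\ell_i}x_i^{\ell_i-1}$ if
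$x_i\in T$, and $\psi_i=t^{\ell_i}x_i^{-\ell_i-1}$ if $x_i\notin T$.
Moreover $\sum_i\ell_i<ur$. For any $0<z<1$, the number of choices of
$(\psi_1,\dots,\psi_r)$ is therefore at most
\[
z^{-ur}\Bigl(\frac{2s}3+\frac1{1-z}\Bigr)^r .
\]
Take $z=1-12/s$. The bracket is then $3s/4$, and since $s\geq100$ we
have $z^{-u}\leq\exp(0.12/0.88)<1.2$. Thus the number of products
\eqref{spanning} is at most
\[
(2ur+1)^s(0.9\,s)^r,
\]
which is at most $N/2$ once $r$ is large.

The map $P\mapsto\Phi\bmod t^{ur}$ therefore sends $\cV$ into a
$\Q$-vector space of dimension at most $N/2$. Its kernel has rank at
least $N/2$, and the quotient of $\cV$ by the kernel is torsion-free.
So a basis of the kernel extends to a basis of $\cV$.
\end{proof}

\section{Proof of Theorem~\ref{thm divisors}}\label{sec:main}

\subsection{Overview}
Let $h\geq1$ be an integer. Put $u=2^{h+1}$ and $s=100u$, fix $r$ for
which Lemma~\ref{lem vanishing} holds, and set
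\begin{equation}
k=r+s,\qquad d=2(h+k).
\end{equation}
These numbers depend only on $h$. Let $m\geq h+k$ be an integer and
$\kappa>0$, and put
\begin{equation}\label{def R}
p=\lceil4m/\kappa\rceil,\qquad R=2p^d .
\end{equation}
Throughout this section $\eta>0$ is sufficiently small in terms of
$h,m,\kappa$, and $X$ is sufficiently large in terms of these and
$\eta$. Constants in $O(\eta)$ depend only on $h,m,\kappa$. Other
implied constants may depend on $\eta$ as well.

By a {\em family} we mean a set $\cF$ of $m$-tuples
$\mu=(\mu_1,\dots,\mu_m)$, each of which is $\eta$-regular for some
$n\in(X/2,X]$ and comes with a chosen $n$ and factorization
\eqref{factorization}. We write $\mu^S=\prod_{i\in S}\mu_i$. The
{\em rank} of $\cF$ is the rank of the matrix $(\mu^S)$, with rows
indexed by $\mu\in\cF$ and columns by $S\subseteq[m]$.

We will prove three propositions.

\begin{proposition}\label{prop variety}
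Suppose that for each $S\supseteq[h]$ the factor $g_S$ is the same for
all tuples of the family $\cF$. Then $\cF$ lies in an algebraic set
$Z\subset\C^m$ of complex dimension less than $h+k$, defined by at most
$2^m$ homogeneous polynomials of degree $r(s-1)$.
\end{proposition}

\begin{proposition}\label{prop rank}
A family which lies in such a set $Z$ is a union of $O(X^{\kappa d})$
families of rank less than $R$.
\end{proposition}

\begin{proposition}\label{prop pinning}
The number of integers $n$ which occur in a family of rank less than
$R$ is $\ll X^{2R/2^m+O(\eta)}$.
\end{proposition}

To deduce the theorem, take $M$ and $\delta$ from
Proposition~\ref{prop regular}. For each $n\in(X/2,X]$ which has a
$\delta$-cluster with $M$ elements, choose one $\eta$-regular
$m$-tuple. Sort the tuples according to the values of the $2^{m-h}$
factors $g_S$ with $S\supseteq[h]$. By \eqref{sizes} each factor takes
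$\ll X^{2(2^{-m}+\eta)}$ values, so we obtain
$\ll X^{2/2^h+O(\eta)}$ families. Applying the three propositions to
each of them, we find that the number of $n$ is
\begin{equation}\label{total}
\ll X^{2/2^h+\kappa d+2R/2^m+O(\eta)} .
\end{equation}

First choose $h$ with $2/2^h\leq\epsilon/4$, which fixes $d$, and take
$\kappa=\epsilon/(4d)$. By \eqref{def R}, $R$ now grows only
polynomially with $m$, so we may choose $m$ with
$2R/2^m\leq\epsilon/4$. Lastly choose $\eta$ so small that the term
$O(\eta)$ is at most $\epsilon/4$. Then \eqref{total} is
$\ll X^\epsilon$, and summing over dyadic ranges gives
Theorem~\ref{thm divisors}.

\subsection{Proof of Proposition~\ref{prop variety}}
Let $I\subseteq[m]\setminus[h]$ have $k$ elements, and identify the
coordinates indexed by $I$ with the variables
$x_1,\dots,x_r,y_1,\dots,y_s$ in any order. We will show that some
nonzero complex linear combination of the $P_f$ vanishes on $\cF$.

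For $\mu\in\cF$ and $T\subseteq I$ put
\begin{equation}
G_T(\mu)=\prod_{S\cap I=T}g_S,\qquad
q_T=\prod_{\substack{S\cap I=T\\ S\supseteq[h]}}g_S .
\end{equation}
The $G_T(\mu)$ are pairwise coprime, and $G_T(\mu)$ divides $\mu_i$ for
every $i\in T$. The number $q_T$ divides $G_T(\mu)$, and by hypothesis
it does not depend on $\mu$. By \eqref{sizes},
\begin{equation}\label{size GT}
|G_T(\mu)|=X^{2^{-k}+O(\eta)},\qquad|q_T|=X^{2^{-k-h}+O(\eta)} .
\end{equation}

For a nonzero $P\in\cV$, the value $P(\mu)$ is divisible by
$G_T(\mu)^{\ord_TP}$ for every $T$. In view of \eqref{def dT} and
coprimality,
\begin{equation}
\widetilde P(\mu):=\frac{P(\mu)}{\prod_TG_T(\mu)^{d_T}}
\end{equation}
is a Gaussian integer. If $P$ satisfies \eqref{extra} for some $T$,
then $\widetilde P(\mu)$ is moreover divisible by $q_T^{ur}$.

Each $P_f(\mu)$ is a product of $r(s-1)$ differences $\mu_i-\mu_j$, so
\eqref{mean dT} and \eqref{size GT} give
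\begin{equation}\label{size Pf}
|\widetilde P_f(\mu)|\leq
X^{\frac14r(s-1)-\frac r2(\frac s2-1)+O(\eta)}=X^{r/4+O(\eta)} .
\end{equation}
The terms of order $rs$ in the exponent have cancelled. This is where
the exponent $1/4$ in \eqref{cluster} is essential.

Now take any $N$ tuples $\mu^{(1)},\dots,\mu^{(N)}$ in $\cF$, and form
the $N\times N$ determinant
\[
\Delta=\det\bigl(\widetilde P_f(\mu^{(\nu)})\bigr)_{\nu,f}\in\GG .
\]
By \eqref{size Pf},
\begin{equation}\label{upper Delta}
|\Delta|\leq N!\,X^{Nr/4+O(\eta)} .
\end{equation}
Replacing the $P_f$ by another $\Z$-basis of $\cV$ changes $\Delta$ at
most by a sign. For balanced $T$, the basis of
Lemma~\ref{lem vanishing} produces at least $N/2$ columns divisible by
$q_T^{ur}$, and so $q_T^{urN/2}$ divides $\Delta$. The $q_T$ are
pairwise coprime, and at least half of the $2^k$ sets $T$ are balanced.
Hence if $\Delta\neq0$ then
\begin{equation}\label{lower Delta}
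|\Delta|\geq\prod_{T\text{ balanced}}|q_T|^{urN/2}
\geq X^{2^{-h-1}urN/2-O(\eta)}=X^{Nr/2-O(\eta)} .
\end{equation}
For small $\eta$ and large $X$ this contradicts \eqref{upper Delta}.
Thus $\Delta=0$ for every choice of $N$ tuples, and the matrix
$(P_f(\mu))$, with rows indexed by $\cF$, has rank less than $N$. Since
the $P_f$ are linearly independent, we obtain a nonzero homogeneous
polynomial $Q_I$ of degree $r(s-1)$, in the coordinates indexed by $I$,
which vanishes on $\cF$.

Let $Z$ be the common zero set of all the $Q_I$. If an irreducible
component of $Z$ had dimension at least $h+k$, then some $h+k$
coordinates would be algebraically independent on it. At least $k$ of
them would have indices outside $[h]$, contradicting the vanishing of
the corresponding $Q_I$. \qed

\subsection{Proof of Proposition~\ref{prop rank}}
We use the parametrization theorem of Yomdin \cite{Yomdin} and Gromov
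\cite{Gromov}; for a complete proof see \cite{PW}. It states that if
$Y\subset(-1,1)^{l}$ is a real semialgebraic set of dimension at most
$d$, and $p\geq1$, then $Y$ is covered by the images of $O(1)$ maps
$\varphi:(0,1)^d\to\R^l$ of class $C^p$, all of whose derivatives of
order at most $p$ are $O(1)$. The implied constants depend only on
$l,d,p$ and on the number and degrees of the polynomials defining $Y$.
They do not depend on the coefficients.

Apply this to $Y=Z\cap(-1,1)^{2m}$, where $\C^m=\R^{2m}$. If
$\mu\in\cF$ then $|\mu_i|\leq X$, and as $Z$ is a cone, the point
$z=\mu/(2X)$ lies in $Y$. Cut $(0,1)^d$ into $O(X^{\kappa d})$ cubes of
side at most $X^{-\kappa}$. Assign each $\mu\in\cF$ to one map
$\varphi$ and one cube whose image contains $z$. We claim that the
tuples assigned to the same map and cube form a family of rank less
than $R$.

Take $R$ such tuples and $R$ subsets $S\subseteq[m]$. By Taylor's
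theorem, on the cube each of the functions $z^S\circ\varphi$ equals a
polynomial of degree less than $p$, up to an error $O(X^{-\kappa p})$.
The polynomials of degree less than $p$ in $d$ variables form a space
of dimension at most $p^d=R/2$. So the $R\times R$ matrix $(z^S)$ is
the sum of a matrix of rank at most $R/2$ with bounded entries and a
matrix with entries $O(X^{-\kappa p})$. Expanding its determinant by
columns, we get
\[
|\det(z^S)|\ll X^{-\kappa pR/2}\leq X^{-2mR} .
\]
Therefore $|\det(\mu^S)|\leq(2X)^{mR}|\det(z^S)|<1$ for large $X$.
Being a Gaussian integer, $\det(\mu^S)$ vanishes. \qed

\subsection{Proof of Proposition~\ref{prop pinning}}\label{sec:pinning}
Let $\cF$ be a nonempty family of rank less than $R$. List the subsets
of $[m]$ in order of non-increasing cardinality. Let $\cB$ consist of
those $S$ for which the function $\mu\mapsto\mu^S$ on $\cF$ is not a
linear combination of its predecessors. These functions are a basis for
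the span of all the $\mu^S$, so $\#\cB<R$. Choose $\#\cB$ tuples of
$\cF$ for which the minor $D=\det(\mu^S)_{\mu,\,S\in\cB}$ is nonzero.
Then $D\in\GG$ and $|D|\leq R!\,X^{mR}$.

Let $U\subseteq[m]$ be a set not in $\cB$. By the construction of $\cB$
and Cramer's rule, there are $c_{U,S}\in\GG$ such that
\begin{equation}\label{relation}
D\,\mu^U=\sum_{\substack{S\in\cB\\|S|\geq|U|}}c_{U,S}\,\mu^S
\qquad\text{for all }\mu\in\cF .
\end{equation}
Every $S$ on the right differs from $U$ and is at least as large, so it
contains an index $i$ in the complement $U^c$. By \eqref{factorization}
we have $g_{U^c}\mid\mu_i$, and hence $g_{U^c}$ divides the right-hand
side of \eqref{relation}. On the left,
\[
\mu^U=\prod_{i\in U}\Bigl(\rho_i\prod_{S\ni i}g_S\Bigr),
\]
and all the $g_S$ which occur here are coprime to $g_{U^c}$. It follows
that $g_{U^c}$ divides $D\rho^m$. Using coprimality once more,
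\begin{equation}
v:=\prod_{U\notin\cB}g_{U^c}\quad\text{divides}\quad D\rho^m .
\end{equation}

We have $n=\rho vw$, where $w=\prod_{U\in\cB}g_{U^c}$ satisfies
$|w|\leq X^{R(2^{-m}+\eta)}$. There are $\ll X^{2\eta}$ possibilities
for $\rho$ and $\ll X^{2R(2^{-m}+\eta)}$ for $w$. Since $D$ is the same
for the whole family and $|D\rho^m|\leq X^{O(1)}$, the divisor bound in
$\GG$ leaves $\ll X^\eta$ possibilities for $v$ once $\rho$ is given.
This proves the proposition, and with it Theorem~\ref{thm divisors}.
\qed

\section{Restriction to a curve: Proof of Theorem~\ref{thm curves}}
\label{sec:restriction}

Fix $\epsilon>0$, and take $M$ and $\delta$ from
Theorem~\ref{thm divisors}. Let $\cX$ be the set of $n=\lambda^2$ which
have a $\delta$-cluster with $M$ elements, and put
$\beta=\min\{\delta,\epsilon,1/8\}$. For a unit vector $\tau$ define
\begin{equation}
W_\lambda(\tau)=\max_{\mu\in\vE}
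\#\{\nu\in\vE:|\langle\nu-\mu,\tau\rangle|\leq\lambda^\beta\}.
\end{equation}

\subsection{An oscillatory integral}
Parametrize $\curve$ by arc length, $\gamma:[0,L]\to\R^2$. For
$\lambda\geq1$ divide $[0,L]$ into $\lceil\lambda^{\beta/2}\rceil$
intervals $J$ of equal length. Let $t_J$ be the left endpoint of $J$,
and $\tau_J=\gamma'(t_J)$.

\begin{lemma}\label{lem L2}
Every eigenfunction with eigenvalue $\lambda^2\geq1$ satisfies
\begin{equation}
\int_\curve|F|^2\ll\max_JW_\lambda(\tau_J)\cdot\|F\|_2^2 .
\end{equation}
The implied constant depends on $\beta$ and $\curve$, and is the same
for all rotations and translates of $\curve$.
\end{lemma}

\begin{proof}
We use the following form of van der Corput's lemma
\cite[Proposition 2.1]{SW}: for a real polynomial
$P(y)=c_0+c_1y+\dots+c_ly^l$,
\begin{equation}\label{vdC}
\Bigl|\int_0^1e^{iP(y)}dy\Bigr|\ll_l(|c_1|+\dots+|c_l|)^{-1/l}.
\end{equation}
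Take $l=\lceil4/\beta\rceil$. We have $|J|\asymp\lambda^{-\beta/2}$, so
for $|\xi|\leq2\lambda$ and $0\leq y\leq1$, Taylor's theorem gives
\[
\langle\xi,\gamma(t_J+|J|y)\rangle=P(y)+O(\lambda|J|^l)=P(y)+O(\lambda^{-1}),
\]
where $P$ has degree at most $l$ and
$c_1=|J|\langle\xi,\tau_J\rangle$. If
$|\langle\xi,\tau_J\rangle|>\lambda^\beta$ then
$|c_1|\gg\lambda^{\beta/2}$, and \eqref{vdC} yields
\[
\Bigl|\int_Je^{i\langle\xi,\gamma(t)\rangle}dt\Bigr|\ll|J|\,\lambda^{-\beta/(2l)} .
\]
For the remaining $\xi$ we bound the integral by $|J|$. Expand $|F|^2$
using \eqref{fourier}, apply these bounds with $\xi=\mu-\nu$, and use
$2|a_\mu a_\nu|\leq|a_\mu|^2+|a_\nu|^2$. This gives
\[
\int_J|F(\gamma(t))|^2dt\ll
|J|\bigl(W_\lambda(\tau_J)+\#\vE\cdot\lambda^{-\beta/(2l)}\bigr)\sum_\mu|a_\mu|^2 .
\]
Since $\#\vE\ll\lambda^{o(1)}$ and $W_\lambda\geq1$, the lemma follows
on summing over $J$.
\end{proof}

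\subsection{Lattice points in a strip}
Let $\tau^\perp$ be a unit vector orthogonal to $\tau$.

\begin{lemma}\label{lem strip}
We have $W_\lambda(\tau)\ll_\epsilon1$ unless both of the following
hold:
\begin{enumerate}
\item $\lambda^2\in\cX$;
\item $|\langle\nu,\tau^\perp\rangle|<\lambda^{1/2+2\beta}$ for some
$\nu\in\vE$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\lambda$ is large. Write
$\nu=\nu_1\tau+\nu_2\tau^\perp$, and split the points counted in
$W_\lambda(\tau)$ into those with $\nu_2\geq0$ and those with
$\nu_2<0$. Two points $\nu,\nu'$ in the same part satisfy
\begin{equation}\label{strip}
|\nu_1-\nu_1'|\leq2\lambda^\beta,\qquad
|\nu_2-\nu_2'|\,(|\nu_2|+|\nu_2'|)=|\nu_1^2-\nu_1'^2|\leq4\lambda^{1+\beta}.
\end{equation}
In particular each part has diameter at most
$4\lambda^{(1+\beta)/2}\leq(\lambda^2)^{1/4+\delta}$, and so is a
$\delta$-cluster for $\lambda^2$. If (i) fails, each part therefore has
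fewer than $M$ elements. If (ii) fails, then \eqref{strip} shows that
each part has diameter at most $4\lambda^{1/2-\beta}$, and so it has
$O_\beta(1)$ elements by the theorem of Cilleruelo and C\'ordoba
\cite{CC}.
\end{proof}

Lemmas~\ref{lem L2} and \ref{lem strip} prove part (ii) of
Theorem~\ref{thm curves}, with $\cX$ as the exceptional set.

\subsection{The exceptional angles}
For an eigenvalue $n=\lambda^2\in\cX$, let $\Theta_n$ be the set of
angles $\alpha$ for which the rotation through $\alpha$ of some
$\tau_J$ satisfies condition (ii) of Lemma~\ref{lem strip}. Then
$\Theta_n$ is a union of at most
$2\lceil\lambda^{\beta/2}\rceil\#\vE\ll n^\epsilon$ intervals, each of
length $\ll\lambda^{-1/2+2\beta}\leq n^{-1/8}$. By
Theorem~\ref{thm divisors},
\[
\sum_{n\in\cX}n^\epsilon\,(n^{-1/8})^\sigma<\infty
\qquad\text{for all }\sigma>16\epsilon .
\]
Hence the set $\Theta$ of angles which belong to infinitely many
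$\Theta_n$ has Hausdorff dimension at most $16\epsilon$.

If $\alpha\notin\Theta$, then Lemmas~\ref{lem L2} and \ref{lem strip}
give \eqref{restriction rotated} for all but finitely many eigenvalues.
For those which remain we use
$\|F\|_\infty^2\ll\#\vE\cdot\|F\|_2^2$. So the set of $\alpha$ for
which \eqref{restriction rotated} fails is contained in $\Theta$. This
set does not depend on $\epsilon$, and so its dimension is zero. \qed

\section{The size of the exceptional set}\label{sec:exceptions}

In \eqref{few exceptions} the threshold $M$ grows as $\epsilon\to0$. We
finish by showing that this dependence can be removed only by proving
conjecture \eqref{conj B}.

\begin{proposition}
If $B_\lambda$ is unbounded, then for every $m\geq2$ there are
arbitrarily large $X$ for which
\begin{equation}
\#\{\lambda^2\leq X:B_\lambda\geq m\}\gg X^{2^{-m-1}} .
\end{equation}
\end{proposition}

\begin{proof}
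Let $\eta=2^{-m-2}$. If $B_\lambda$ is unbounded, then by
Proposition~\ref{prop regular} there are arbitrarily large
$n=\lambda^2$ with an $\eta$-regular $m$-tuple of points
$\mu_i\in\vE_\lambda$ at mutual distance at most $2\sqrt\lambda$. These
points are distinct. Indeed, if $\mu_i=\mu_j$ with $i\neq j$, then
$g_{\{i\}}$ would divide $\rho_j$, whereas $|g_{\{i\}}|>|\rho|$ by
\eqref{sizes}.

All the $\mu_i$ are divisible by $g=g_{[m]}$, and
$|g|\geq n^{2^{-m-1}}$. For each integer $1\leq q\leq|g|/4$, the
lattice points $q\mu_i/g$ lie on the circle of radius
$\lambda_q=q\lambda/|g|$, and their mutual distances are at most
\[
\frac{2q\sqrt\lambda}{|g|}=2\sqrt{\frac q{|g|}}\,\sqrt{\lambda_q}\leq\sqrt{\lambda_q}.
\]
Thus $B_{\lambda_q}\geq m$. The eigenvalues $\lambda_q^2$ are distinct
and less than $n$, so we may take $X=n$.
\end{proof}

\end{document}
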